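\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Sc}{\mathcal S}
\newcommand{\fw}{\,\wr_*\,}

\begin{document}

\title[Quantum automorphism groups]{Quantum automorphism groups of circulant graphs and of Paley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the quantum automorphism groups of all circulant graphs. They are obtained from affine groups $\Z_n\rtimes E$ and quantum symmetric groups $\Q_n$ by direct products, free wreath products and intersections. A circulant graph has quantum symmetry if and only if it has two nontrivial automorphisms with disjoint supports. Vertex-transitive graphs of prime order which are neither complete nor empty have no quantum symmetry, and the same holds for Paley graphs of every prime power order. We also compute the quantum automorphism groups of all vertex-transitive graphs of order 14 and 15.
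\end{abstract}

\maketitle

\section*{Introduction}

Wang's quantum symmetric group $\Q_n$ (\cite{wa}) has a subgroup attached to each graph on $n$ vertices, its quantum automorphism group (\cite{ba}, after \cite{bi1}). When this is the usual automorphism group, the graph is said to have no quantum symmetry.

Banica and Bichon computed these quantum groups in \cite{bb2} for the vertex-transitive graphs of order $\leq 11$, apart from the Petersen graph, and asked for a characterization of the graphs having no quantum symmetry. The Petersen graph was settled by Schmidt (\cite{s1}), and order 13 by Chassaniol (\cite{ch}). Schanz decided which vertex-transitive graphs of order 12 have quantum symmetry (\cite{sz}).

For prime order $p$, Banica, Bichon and Chenevier excluded quantum symmetry when $p>6^{\varphi(k)}$, where $k$ is the number of multipliers of the graph (\cite{bbc}). Marashdeh recently lowered this bound to $(k-1)(k-2)+2$, and treated all $p\leq 250$ by computer (\cite{ma}). The general case remained a conjecture. Paley graphs were understood for order 9 and for prime orders $\leq 241$.

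In this paper we deal with circulant graphs and Paley graphs of arbitrary order. There are four results.

(1) Prime order. A vertex-transitive graph of prime order which is neither complete nor empty has no quantum symmetry (Corollary \ref{c:prime}). This solves the problem of \cite{bbc}, and the proof establishes the capture conjecture of \cite{ma}.

(2) Circulant graphs. This is the main result. We give a recursive description of the quantum automorphism group of any circulant graph (Theorem \ref{t:structure}), and we show that it is non-classical exactly when the graph has two disjoint automorphisms (Theorem \ref{t:main}). The latter condition is known to be sufficient for all graphs (\cite{s2}), but not necessary (\cite{drs}), and it is asked in \cite{sz} for which families it is necessary. As a consequence, a vertex-transitive graph with $n\neq4$ vertices and automorphism group $D_n$ has no quantum symmetry. This answers a question in Section 3 of \cite{bb2}.

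(3) Paley graphs. No Paley graph or Paley tournament, over any finite field of odd order, has quantum symmetry (Theorem \ref{t:paley}). The torus graph of \cite{bb2} is the case of the field $\F_9$.

(4) Small orders. We continue the table of \cite{bb2} with all vertex-transitive graphs of order 14 and 15. The few non-circulant ones are handled with the help of \cite{s3}.

We study the invariants of the quantum group in three variables, as in \cite{ch}, \cite{ma}. The idea of fixing two base points and of trying to isolate a third point, for instance their midpoint, is taken from \cite{ma}. What makes this work in general is a reduction of the integer-valued invariants modulo a prime dividing the order. For circulant graphs we then count degrees, in the spirit of the polynomial proofs of Burnside's theorem on groups of prime degree (\cite{dkm}, \cite{mu}). For Paley graphs we use norms of polynomials. The passage to arbitrary circulant graphs relies on the theorem of Leung and Man on Schur rings (\cite{lm}); see \cite{ep} for the corresponding theory of classical automorphism groups.

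Two questions are left open.

(I) What happens for the non-circulant vertex-transitive graphs whose order is a product of two primes?

(II) Which generalized Paley graphs over non-prime fields have quantum symmetry? The Clebsch graph does (\cite{s2}).

\smallskip

Sections 1 and 2 contain the general tools. Circulant graphs are treated in Sections 3, 4, 5, and Paley graphs in Section 6, which depends only on the first two sections. The classification table is in Section 7.

\section{Quantum automorphism groups of colored graphs}

A magic unitary is a square matrix of projections in a unital $\C^*$-algebra, with sum 1 on each row and each column. Distinct entries of a row, or of a column, are then orthogonal. The universal $n\times n$ magic unitary generates the algebra of the quantum group $\Q_n$, which equals $S_n$ for $n\leq3$.

\begin{definition}
A colored graph is a finite set $X$ with a partition of $X\times X$ into colors, one of which is the diagonal. A magic unitary $u=(u_{ax})_{a,x\in X}$ preserves $X$ if
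$$u_{ax}u_{by}=0$$
whenever $(a,b)$ and $(x,y)$ have different colors. The universal $\C^*$-algebra generated by such a matrix is denoted $A(X)$, and the corresponding quantum subgroup of $\Q_{|X|}$ is denoted $\Q(X)$.
\end{definition}

Colors need not be symmetric. A usual graph is colored by equality, adjacency and non-adjacency. The characters of $A(X)$ are the elements of the automorphism group $G(X)$. We say that $X$ has no quantum symmetry if $A(X)$ is commutative, that is, if $\Q(X)=G(X)$.

The following standard fact (\cite{ba}, \cite{lmr}) shows that for usual graphs we recover the algebra of \cite{bb2}, defined by commutation with the adjacency matrix. We write $\mathbb I$ for the all-one matrix.

\begin{proposition}\label{p:commutant}
A scalar matrix $d$ commutes with a magic unitary $u$ if and only if $u_{ax}u_{by}=0$ whenever $d_{ab}\neq d_{xy}$. The matrices commuting with $u$ form a unital algebra which contains $\mathbb I$ and is stable under transposition and entrywise product.
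\end{proposition}

\begin{proof}
Multiplying $(ud)_{ay}=(du)_{ay}$ by $u_{ax}$ on the left and by $u_{by}$ on the right gives $d_{xy}u_{ax}u_{by}=d_{ab}u_{ax}u_{by}$. Summing this over $x,b$ gives back the first equality. The second assertion follows, because $u_{ax}u_{by}=0$ is equivalent to $u_{by}u_{ax}=0$.
\end{proof}

We say that $X$ has disjoint automorphisms if there are nontrivial $\sigma,\tau\in G(X)$ such that no vertex is moved by both. The next result is due to Schmidt (\cite{s2}).

\begin{proposition}\label{p:disjoint}
If $X$ has disjoint automorphisms, then $A(X)$ is noncommutative and infinite dimensional.
\end{proposition}

\begin{proof}
View $\sigma,\tau$ as permutation matrices, and let $P,Q$ be the projections generating $\C^*(\Z_2*\Z_2)$. Then $\sigma\otimes P+\tau\otimes Q+1\otimes(1-P-Q)$ is a magic unitary which commutes with the matrix of each color, and has $P,Q$ among its entries.
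\end{proof}

\section{Invariants in three variables}

Let $X$ be a colored graph, and let $u$ be the magic unitary of $A(X)$.

\begin{definition}
$F(X)$ is the space of functions $f:X^3\to\C$ such that, for all $a,b,c$,
\begin{equation}\label{e:fix}
\sum_{xyz}f(x,y,z)u_{ax}u_{by}u_{cz}=f(a,b,c)1.
\end{equation}
\end{definition}

Multiplying by $u_{ax}$ on the left and by $u_{cz}$ on the right gives
\begin{equation}\label{e:sandwich}
u_{ax}\Big(\sum_yf(x,y,z)u_{by}\Big)u_{cz}=f(a,b,c)u_{ax}u_{cz}.
\end{equation}
Conversely, we recover (\ref{e:fix}) by summing over $x,z$. The properties below are instances of the planar calculus on intertwiners (\cite{ba}); we check them directly.

\begin{proposition}\label{p:operations}
The space $F(X)$ contains the constants, and its elements are $G(X)$-invariant. It is stable under:
\begin{enumerate}
\item permutations of the three variables;
\item multiplication by $d_{xy}$, $d_{yz}$ or $d_{xz}$, for any $d$ commuting with $u$;
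\item the product $(f\cdot g)(x,y,z)=\sum_wf(x,y,w)g(x,w,z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The constants satisfy (\ref{e:fix}), and invariance follows by applying characters.

(1) Multiplying (\ref{e:fix}) on the left by $u_{ax}$ and summing over $a$ gives
$$\sum_{yz}f(x,y,z)u_{by}u_{cz}=\sum_af(a,b,c)u_{ax}.$$
We multiply on the right by $u_{a'x}$ and sum over $x$:
$$\sum_{xyz}f(x,y,z)u_{by}u_{cz}u_{a'x}=f(a',b,c)1.$$
This gives cyclic permutations. The defining relations of $A(X)$ hold as well in the opposite algebra, so there is a linear anti-automorphism fixing each $u_{ax}$. Applying it to (\ref{e:fix}) reverses the variables.

(2) For $d_{xy}$ we use $d_{xy}u_{ax}u_{by}=d_{ab}u_{ax}u_{by}$. The other cases follow by permuting the variables.

(3) Let $f_x$ be the matrix $(f(x,y,z))_{yz}$. Summing (\ref{e:sandwich}) over $c$ gives
$$u_{ax}(uf_x)_{bz}=u_{ax}(f_au)_{bz},$$
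and multiplying this on the right by $u_{cz}$ gives back (\ref{e:sandwich}). So this identity characterizes $F(X)$. For $f,g\in F(X)$ we get
$$u_{ax}(uf_xg_x)_{bz}=u_{ax}(f_aug_x)_{bz}=u_{ax}(f_ag_au)_{bz},$$
hence $f\cdot g\in F(X)$.
\end{proof}

All our commutation relations will come from the following criterion, a variant of those in \cite{ch}, \cite{ma}.

\begin{proposition}\label{p:triangle}
Let $\Omega\subset X^3$ be a set in which any two coordinates of a triple determine the third one, and assume that $1_\Omega\in F(X)$. If $(a,b,c)$ and $(x,y,z)$ are in $\Omega$, then $u_{ax},u_{by},u_{cz}$ commute.
\end{proposition}

\begin{proof}
Call these projections $P_1,P_2,P_3$. Formula (\ref{e:sandwich}), applied to $1_\Omega$ with its variables permuted in all possible ways, gives
$$P_iP_jP_k=P_iP_k\qquad\text{for }\{i,j,k\}=\{1,2,3\}.$$
Thus $P_iP_jP_kP_j=P_iP_kP_j=P_iP_j$, so $Z=P_iP_j(1-P_k)$ satisfies $ZZ^*=0$. This gives $P_iP_j=P_iP_jP_k=P_iP_k$. Using these relations and their adjoints, we get $P_iP_j=P_iP_k=P_jP_k=P_jP_i$.
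\end{proof}

\section{Cyclotomic graphs of prime power order}

\begin{definition}
For a subgroup $E\subset\Z_n^*$, the cyclotomic graph $X(n,E)$ has vertex set $\Z_n$, and the color of $(x,y)$ is the orbit $E(y-x)$.
\end{definition}

The group $\Z_n\rtimes E$ of maps $x\mapsto tx+b$ with $t\in E$ acts on this graph. In this section $n=p^r$ is a prime power.

\begin{definition}
For $r\geq2$ we call $E$ small if $1+n/p\notin E$. For $r=1$ we call $E$ small if $E\neq\Z_p^*$ or $p\leq3$.
\end{definition}

Let $X=X(n,E)$. Following \cite{ma}, consider the space
$$R=\{y\mapsto f(0,y,1)\mid f\in F(X)\}$$
of functions on $\Z_n$. By Proposition \ref{p:operations} it contains 1, and is stable under multiplication by $\varphi(y)$ and by $\varphi(y-1)$, for any $E$-invariant function $\varphi$. It is also stable under the operator
$$\partial g(y)=\sum_{t\in E}\big(g(y+t)-g(y)\big).$$
Indeed, the matrix of $\partial$ commutes with $u$, so $(x,y,z)\mapsto\partial_{yz}$ is in $F(X)$, and we can take its product with $f$.

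The case $r=1$ of the next result proves the capture conjecture of \cite{ma}.

\begin{proposition}\label{p:full}
If $E$ is small, then $R$ contains all functions on $\Z_n$.
\end{proposition}

\begin{proof}
Let $k=|E|$, and assume first that $k\leq2$. For each $y$, the space $R$ contains the characteristic function of $Ey\cap(1+E(y-1))$. An element $y'\neq y$ of this set would satisfy $y'=ty=1+t(y-1)$ with $t$ the nontrivial element of $E$, which forces $t=1$. So the set is $\{y\}$, and we are done.

This covers the case $p=2$. Indeed, for $r\geq3$ the group $1+4\Z_n$ is cyclic of index 2 in $\Z_n^*$, and its involution is $1+n/2$, so it meets $E$ trivially.

Assume now that $k\geq3$, so that $p$ is odd. The cyclic $p$-group $1+p\Z_n$ meets $E$ trivially, so reduction modulo $p$ embeds $E$ into $\F_p^*$. Thus $k$ divides $p-1$, and $2k\leq p-1$ if $r=1$.

Let $M$ be the reduction modulo $p$ of the group of integer-valued elements of $R$. It is enough to show that $M$ has dimension $n$, because lifts of a basis of $M$ are linearly independent. The space $M$ contains 1, and is stable under $\partial$ and under multiplication by $\varphi(y)$ and $\varphi(y-1)$, for any $E$-invariant $\varphi:\Z_n\to\F_p$.

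By Lucas' theorem the functions $\binom yj$ with $0\leq j<n$ are well defined from $\Z_n$ to $\F_p$. They form a basis, and the degree of a nonzero function is the largest $j$ appearing in its expansion. The operator $\nabla g(y)=g(y+1)-g(y)$ maps $\binom yj$ to $\binom y{j-1}$, so translations preserve degrees. We need three facts.

(a) If the addition of $i,j$ in base $p$ has no carry, then the product of functions of degrees $i,j$ has degree $i+j$. Indeed, $\binom yi\binom yj$ is an integer combination of the $\binom yl$ with $l\leq i+j$, with leading coefficient $\binom{i+j}i$, which is prime to $p$.

(b) If $\deg g\geq k$, then $\deg\partial g=\deg g-k$. Indeed, we have
$$\partial=\sum_{j\geq1}\Big(\sum_{t\in E}\binom tj\Big)\nabla^j.$$
For $1\leq j\leq k$, the coefficient $\binom tj$ is a polynomial in $t$ over $\F_p$, of degree $j$ and without constant term. Since $\sum_{t\in E}t^i$ is $0$ for $0<i<k$ and is $k$ for $i=k$, the first nonzero term of $\partial$ is $(k/k!)\nabla^k$.

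(c) Each multiple of $k$ in $[0,n-1]$ is the degree of an $E$-invariant function. Indeed, $\delta_0$ is a translate of $\binom y{n-1}$, so the invariant functions $\partial^i\delta_0$ have degrees $n-1-ik$, and $k$ divides $n-1$.

Let $\Sigma$ be the set of degrees of the nonzero elements of $M$, and put
$$m=\begin{cases}k-1&\text{if }r=1,\\ (k-1)p&\text{if }r\geq2.\end{cases}$$
Then $m+1$ is a multiple of $k$, and $m+1\leq n-1$. Choose an invariant $\varphi$ of degree $m+1$. The function $\varphi(y)-\varphi(y-1)$ has degree $m$, and multiplies $M$ into itself.

For $0\leq i<k$ the addition of $i$ and $m$ has no carry. When $r=1$ this is because $i+m\leq2k-2<p$, and when $r\geq2$ it is because they occupy different digits. So $i\in\Sigma$ implies $i+m\in\Sigma$. Applying $\partial$ repeatedly, we find that the residue of $i-1$ modulo $k$ is in $\Sigma$. Starting from $0\in\Sigma$, we get $[0,k-1]\subset\Sigma$.

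We multiply now by an invariant function of degree $n-1-k$. The last digit of this number is $p-1-k$, so again there is no carry, and $[n-1-k,n-2]\subset\Sigma$. Applying $\partial$ gives $[0,n-2]\subset\Sigma$. Finally $\delta_0\in M$ has degree $n-1$. Thus $\dim M=n$.
\end{proof}

\begin{theorem}\label{t:local}
If $n$ is a prime power and $E$ is small, then $\Q(X(n,E))=\Z_n\rtimes E$.
\end{theorem}

\begin{proof}
For $y\in\Z_n$, choose $f\in F(X)$ with $f(0,\cdot,1)=\delta_y$, and multiply it by $1_E(z-x)$. By invariance under $\Z_n\rtimes E$, the result is the characteristic function of
$$\Omega_y=\{(x,x+ty,x+t)\mid x\in\Z_n,\ t\in E\}.$$

The map $t\mapsto2t$ is injective on $E$, since otherwise $n$ is even and $1+n/2\in E$. So Proposition \ref{p:triangle} applies to $\Omega_{-1}$, and $u_{a0}$ commutes with $u_{a+t,1}$ for $t\in E$. Also $u_{a0}u_{c1}=0$ for $c-a\notin E$. Hence the elements
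$$P_{at}=u_{a0}u_{a+t,1}\qquad(a\in\Z_n,\ t\in E)$$
are pairwise orthogonal projections with sum 1.

Formula (\ref{e:sandwich}) for $\Omega_y$ reads $u_{a0}u_{by}u_{a+t,1}=\delta_{b,a+ty}P_{at}$. Thus $P_{at}u_{by}P_{at}=\delta_{b,a+ty}P_{at}$, and since $u_{by}$ is a projection we get $u_{by}P_{at}=\delta_{b,a+ty}P_{at}$. Summing over $a,t$ gives
$$u_{by}=\sum_{a+ty=b}P_{at}.$$
So $A(X)$ is commutative, and its characters are the maps $y\mapsto a+ty$.
\end{proof}

\begin{corollary}\label{c:prime}
A vertex-transitive graph of prime order which is neither complete nor empty has no quantum symmetry.
\end{corollary}

\begin{proof}
We reduce to a cyclotomic graph as in \cite{bbc}, \cite{ch}. By Cauchy's theorem $G(X)$ contains a $p$-cycle, so we can assume that $X=\Z_p$, with $x\sim y$ when $y-x\in S$. The group $E=\{t\in\Z_p^*\mid tS=S\}$ is proper, hence small.

The eigenvalues of the adjacency matrix $d$ are $\lambda_j=\sum_{s\in S}\omega^{js}$, with $\omega=e^{2\pi i/p}$. The eigenvalue $\lambda_0$ is simple, and $\omega,\ldots,\omega^{p-1}$ are independent over $\mathbb Q$, so $\lambda_j=\lambda_l$ exactly when $Ej=El$. By comparing dimensions, $\C[d]$ is the span of the color matrices of $X(p,E)$. Thus $A(X)=A(X(p,E))$, and Theorem \ref{t:local} applies.
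\end{proof}

\section{Products of graphs}

\begin{definition}
Let $X,Y$ be colored graphs. We define two colored graphs on $X\times Y$.
\begin{enumerate}
\item In $X\otimes Y$, the color of $(a\alpha,b\beta)$ is the pair of colors of $(a,b)$ and $(\alpha,\beta)$.
\item In $X*Y$, it is the color of $(a,b)$ if $\alpha=\beta$, and the color of $(\alpha,\beta)$ if not, the colors of $X$ and of $Y$ being regarded as distinct.
\end{enumerate}
\end{definition}

The direct product of quantum groups is dual to the maximal tensor product. The algebra of Bichon's free wreath product $\Q(X)\fw\Q(Y)$ is universally generated by a magic unitary $w$ preserving $Y$ and by magic unitaries $v^{(\alpha)}$, $\alpha\in Y$, preserving $X$, with the entries of $v^{(\alpha)}$ commuting with the $\alpha$-th row of $w$. Its magic unitary is $(v^{(\alpha)}_{ax}w_{\alpha\xi})$. See \cite{bi2}.

The following formulae are known (\cite{ba}, \cite{bb1}). We recall the argument, which is used again below.

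\begin{proposition}\label{p:products}
We have $\Q(X\otimes Y)=\Q(X)\times\Q(Y)$ and $\Q(X*Y)=\Q(X)\fw\Q(Y)$.
\end{proposition}

\begin{proof}
For a magic unitary $u$ on $X\times Y$, commutation with $\mathbb I\otimes1$ means that
$$\sum_xu_{a\alpha,x\xi}=\sum_bu_{b\alpha,y\xi}$$
for all $a,y,\alpha,\xi$. In this case the common values $w_{\alpha\xi}$ form a magic unitary, and so do the elements $v^{(\alpha)}_{ax}=\sum_\xi u_{a\alpha,x\xi}$, for each $\alpha$. Both are sums of entries of the row $a\alpha$, so
$$u_{a\alpha,x\xi}=v^{(\alpha)}_{ax}w_{\alpha\xi}=w_{\alpha\xi}v^{(\alpha)}_{ax}.$$
By expanding products of two entries, $u$ preserves $X*Y$ if and only if $w$ preserves $Y$ and each $v^{(\alpha)}$ preserves $X$. This gives the second formula.

If $u$ commutes with $1\otimes\mathbb I$ as well, then $v^{(\alpha)}=v$ does not depend on $\alpha$, so all entries of $v$ commute with all entries of $w$. The first formula follows in the same way.
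\end{proof}

Now let $n=\prod n_p$ be any integer, written as a product of powers of distinct primes, so that $\Z_n^*=\prod\Z_{n_p}^*$.

\begin{definition}
A subgroup $E\subset\Z_n^*$ is small if its intersection $E_p$ with each factor $\Z_{n_p}^*$ is small.
\end{definition}

The projections of a small group to the factors need not be small, so the next result does not follow from the product formula alone.

\begin{theorem}\label{t:global}
If $E\subset\Z_n^*$ is small, then $\Q(X(n,E))=\Z_n\rtimes E$.
\end{theorem}

\begin{proof}
Let $u$ be the image of the universal magic unitary in an irreducible representation. Fix a prime $p$ dividing $n$, and write $\Z_n=\Z_{n_p}\times\Z_m$. Both factors are $E$-invariant, so $u$ commutes with $\mathbb I\otimes1$ and $1\otimes\mathbb I$. As above, $u_{a\alpha,x\xi}=v_{ax}w_{\alpha\xi}$, where the entries of $v$ commute with those of $w$.

Let $B$ be the von Neumann algebra generated by the entries of $v$. Its center commutes with the entries of $u$, so $B$ is a factor. Since $\sum_{\alpha\beta}w_{\alpha0}w_{\beta1}=1$, we can fix $\alpha,\beta$ such that $Z=w_{\alpha0}w_{\beta1}$ is nonzero. As $Z$ commutes with $B$, its annihilator in $B$ is a proper weakly closed two-sided ideal, hence is zero.

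Assume that $v_{ax}v_{by}\neq0$. Then
$$u_{a\alpha,x0}\,u_{b\beta,y1}=v_{ax}v_{by}Z\neq0,$$
so $(b-a,\beta-\alpha)\in E(y-x,1)$. In other words $b-a=s(y-x)$ for some $s$ with $(s,\beta-\alpha)\in E$. The elements $s$ with this last property form a coset $s_0E_p$, independent of $a,b,x,y$. Thus the magic unitary $(v_{s_0a,x})$ preserves $X(n_p,E_p)$, and by Theorem \ref{t:local} the entries of $v$ commute.

We let now $p$ vary, and write $v=v^{(p)}$. By the Chinese remainder theorem, two entries belonging to different primes are sums of entries of a common row of $u$, so they commute. Moreover $u_{ax}=\prod_pv^{(p)}_{ax}$, with indices reduced modulo $n_p$. Hence all entries of $u$ commute. So every irreducible representation is a character, and the algebra is commutative.

By Theorem \ref{t:local} each $v^{(p)}$ is then an affine permutation. So $u$ is a permutation $x\mapsto tx+b$, and $t\in E$ because the color of $(0,1)$ is preserved.
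\end{proof}

\section{Circulant graphs}

A circulant graph is a graph on $\Z_n$ for which translations are automorphisms. In this section it may be colored or oriented.

\begin{definition}
A Schur ring $\Sc$ over $\Z_n$ is given by a partition of $\Z_n$ into basic sets, such that $\{0\}$ is basic, $x\mapsto-x$ permutes the basic sets, and their characteristic functions span an algebra under convolution. We view $\Sc$ as a colored graph, the color of $(x,y)$ being the basic set containing $y-x$.
\end{definition}

A subgroup $H$ which is a union of basic sets is called an $\Sc$-subgroup. The basic sets contained in $H$ then form a Schur ring $\Sc_H$ over $H$, and the images of all basic sets form a Schur ring $\Sc/H$ over $\Z_n/H$.

Let $X$ be circulant. The scalar matrices commuting with the magic unitary of $A(X)$ commute with translations, so they are circulant. By Proposition \ref{p:commutant} they are spanned by the color matrices of a Schur ring $\Sc$. The universal magic unitary preserves $\Sc$, and $\Sc$ refines the coloring of $X$, so
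$$A(X)=A(\Sc),\qquad G(X)=G(\Sc).$$

We use the theorem of Leung and Man (\cite{lm}), which states that every Schur ring over $\Z_n$ is of at least one of the following types.

(A) Trivial: the nonzero elements form one basic set.

(B) Cyclotomic: $\Sc=X(n,E)$ for some $E\subset\Z_n^*$.

(C) Tensor product: $\Sc=\Sc_1\otimes\Sc_2$, for Schur rings over the factors of a nontrivial decomposition $\Z_n=H_1\times H_2$.

(D) Wedge product: there are $\Sc$-subgroups $0\neq L\subset U\neq\Z_n$ such that each basic set outside $U$ is a union of cosets of $L$.

\begin{theorem}\label{t:structure}
Let $\Sc$ be a Schur ring over $\Z_n$, for instance that of a circulant graph. Then one of the following holds.
\begin{enumerate}
\item $\Sc$ is trivial, $n\geq4$, and $\Q(\Sc)=\Q_n$.
\item $\Sc=X(n,E)$ with $E$ small, and $\Q(\Sc)=\Z_n\rtimes E$.
\item $\Sc$ is a tensor product, and $\Q(\Sc)=\Q(\Sc_1)\times\Q(\Sc_2)$.
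\item $\Sc$ is a wedge product, and
$$\Q(\Sc)=\big(\Q(\Sc_U)\fw\Q_{n/|U|}\big)\cap\big(\Q_{|L|}\fw\Q(\Sc/L)\big).$$
When $L=U$ this equals $\Q(\Sc_U)\fw\Q(\Sc/U)$.
\end{enumerate}
\end{theorem}

In the last case the two free wreath products act on $\Z_n$ through choices of coset representatives, and their intersection is obtained by imposing both sets of relations. All Schur rings on the right are over smaller cyclic groups, so the theorem describes $\Q(\Sc)$ recursively.

\begin{proof}
A trivial Schur ring with $n\leq3$ is cyclotomic with a small group. Consider next $X(n,E)$ where some $E_p$ is not small.

If $p^2$ divides $n$, put $L=(n/p)\Z_n$ and $U=p\Z_n$. Then $L\subset U$, and $E$ contains $1+L$. For $x\notin U$ we have $x(1+L)=x+L$, so $\Sc$ is a wedge product. If $p^2$ does not divide $n$, then $p\geq5$ and $E=\Z_p^*\times E'$. So $\Sc$ is trivial if $n=p$, and is a tensor product if not.

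Thus the four cases cover everything. The first formula is clear, the second is Theorem \ref{t:global}, and the third is Proposition \ref{p:products}.

For a wedge product, coset representatives allow us to view $\Sc_U*K_{n/|U|}$ and $K_{|L|}*(\Sc/L)$ as colorings of $\Z_n$, where $K_m$ is the complete graph. Both are coarser than $\Sc$. The first one tells whether $y-x$ is in $U$, and if so gives its basic set. The second one gives the basic set of $y-x$ when $y-x\notin U$, since this set is the full preimage of its image modulo $L$. So a magic unitary preserves $\Sc$ if and only if it preserves both colorings, and Proposition \ref{p:products} applies. When $L=U$ we have directly $\Sc=\Sc_U*(\Sc/U)$.
\end{proof}

\begin{theorem}\label{t:main}
For a circulant graph $X$ with $n$ vertices, the following are equivalent.
\begin{enumerate}
\item $X$ has no quantum symmetry.
\item $A(X)$ is finite dimensional.
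\item $X$ does not have disjoint automorphisms.
\item $G(X)=\Z_n\rtimes E$ for some $E\subset\Z_n^*$, with $1+n/2\notin E$ if $4$ divides $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
It is clear that (1) implies (2), and (2) implies (3) by Proposition \ref{p:disjoint}.

We show by induction on $n$ that if a Schur ring $\Sc$ does not have disjoint automorphisms, then $\Q(\Sc)$ is a classical group of affine maps. We go through the cases of Theorem \ref{t:structure}. The first one is excluded, because $S_n$ contains disjoint transpositions. In the second one there is nothing to prove. In the third one, disjoint automorphisms of a factor would give disjoint automorphisms of $\Sc$. So the induction hypothesis applies to both factors, and a product of affine maps is affine.

The fourth case is excluded as well. Take $0\neq l\in L$, and let $\sigma$ add $l$ to the elements of $U$ and fix the others. This changes $y-x$ only when exactly one of $x,y$ is in $U$. Then $y-x\notin U$ is changed by $\pm l$, so it stays in its basic set. Thus $\sigma$ is an automorphism, and it is disjoint from the automorphism $x\mapsto\sigma(x)-l$.

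So (3) implies (1), and also $G(X)=\Z_n\rtimes E$ for some $E$. If $4$ divides $n$ and $t=1+n/2$ is in $E$, then $x\mapsto tx$ moves exactly the odd vertices, and $x\mapsto tx+n/2$ moves exactly the even ones. Hence (3) implies (4).

Finally, assume (4). Of two disjoint automorphisms, one fixes at least $n/2$ vertices, say $x\mapsto tx+b$. We have $t\neq1$, and the fixed points form a coset of the kernel of multiplication by $t-1$. This kernel must have index 2, so $t=1+n/2$. As $t$ is invertible, $4$ divides $n$, a contradiction. Thus (4) implies (3).
\end{proof}

\begin{corollary}
A vertex-transitive graph with $n\neq4$ vertices and automorphism group $D_n$ has no quantum symmetry.
\end{corollary}

\begin{proof}
We can assume $n\geq5$. A vertex stabilizer has order 2 and is not normal, so it is generated by a reflection. The rotations therefore act regularly, and the graph is circulant with group $\Z_n\rtimes\{\pm1\}$. We have $1+n/2=-1$ only for $n=4$, so Theorem \ref{t:main} applies.
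\end{proof}

\section{The Paley graphs}

Let $q=p^r$ be odd, and let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$.

\begin{definition}
The graph $\mathtt{Paley}(q)$ has vertex set $\F_q$, and $(x,y)$ has color $\chi(y-x)$.
\end{definition}

This is the Paley graph for $q\equiv1$ modulo 4, and the Paley tournament for $q\equiv3$. For $r\geq2$ the Frobenius automorphism fixes $0$ and $1$, so the analogue of Proposition \ref{p:full} is false. We will isolate the single point $-1$.

For $\varphi:\F_q\to\Z$ we put
$$\tilde\varphi(x,y,z)=\varphi\Big(\frac{z-x}{y-x}\Big)\quad\text{if }x\neq y,\qquad\tilde\varphi(x,x,z)=0.$$
Let $\Lambda$ be the group of those $\varphi$ such that $\tilde\varphi\in F(\mathtt{Paley}(q))$. The quotient $\Z^{\F_q}/\Lambda$ is torsion free, hence free.

\begin{proposition}\label{p:lambda}
The group $\Lambda$ contains $1,\delta_0,\chi$. If $\varphi,\psi\in\Lambda$, then $\Lambda$ contains $\varphi(1-t)$, the function $\varphi(1/t)$ extended by $0$ at $t=0$, and the convolution
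$$(\varphi\star\psi)(t)=\sum_{s\neq0}\varphi(s)\psi(t/s).$$
\end{proposition}

\begin{proof}
We use Proposition \ref{p:operations}. The three functions correspond to $1-\delta_{xy}$, to $(1-\delta_{xy})\delta_{xz}$ and to $\chi(y-x)\chi(z-x)$. The first operation exchanges $x,y$. The second one exchanges $y,z$, then multiplies by $1-\delta_{xy}$. The third one corresponds to $\tilde\varphi\cdot\tilde\psi$.
\end{proof}

Let $N:\F_q\to\F_p$ be the norm, and let $h=(p-1)/2$.

\begin{definition}
$W$ is the set of polynomials $w=\sum_{a=0}^{p-1}w_aT^a$ over $\F_p$ such that $t\mapsto N(w(t))$ is the reduction modulo $p$ of an element of $\Lambda$.
\end{definition}

Since $\delta_0\in\Lambda$, the value at $t=0$ plays no role in this condition. There is no obvious reason for $W$ to be stable under addition, but it has other operations.

\begin{proposition}\label{p:W}
The set $W$ contains $T^h$, and is stable under:
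\begin{enumerate}
\item multiplication by scalars, and $w(T)\mapsto w(1-T)$;
\item the coefficientwise product, $(w\odot w')_a=w_aw'_a$;
\item the involution $w\mapsto\hat w$, where $\hat w_a=\sum_{b\leq a}(-1)^b\binom abw_b$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $N(t^h)=t^{(q-1)/2}$ is the reduction of $\chi$, and (1) follows from Proposition \ref{p:lambda}.

(2) For $0\leq m<q$ with base $p$ digits $m_0,\ldots,m_{r-1}$, put $w_{[m]}=\prod_iw_{m_i}$. Then
$$N(w(t))=\prod_{i=0}^{r-1}w(t^{p^i})=\sum_{m=0}^{q-1}w_{[m]}t^m.$$
The sum $\sum_{s\neq0}s^j$ is $-1$ if $q-1$ divides $j$, and is $0$ if not. So for $t\neq0$ we get
$$\sum_{s\neq0}N(w(s))N(w'(t/s))=-N((w\odot w')(t))-w_{[0]}w'_{[q-1]}-w_{[q-1]}w'_{[0]}.$$
The last two terms are constants in $\F_p$, and the assertion follows from Proposition \ref{p:lambda}.

(3) Since $N(t^{p-1})=1$ for $t\neq0$, the set $W$ is stable under the reversal $w\mapsto T^{p-1}w(1/T)$. Conjugating $w\mapsto w(1-T)$ by the reversal gives a linear involution preserving $W$, which maps $T^b$ to
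$$(-1)^bT^b(1-T)^{p-1-b}=(-1)^b\sum_{a=b}^{p-1}\binom abT^a.$$
This is the map $w\mapsto\hat w$.
\end{proof}

\begin{proposition}\label{p:all}
The set $W$ contains all polynomials of degree $\leq p-1$.
\end{proposition}

\begin{proof}
We identify $w$ with the function $a\mapsto w_a$ on $[0,p-1]$, so that $\odot$ is the pointwise product. If $w\in W$, then by taking powers, $W$ contains the characteristic function of the support of $w$, and the inverse of $w$ on this support.

We begin with degree $\leq1$. From $(1-T)^h\in W$ we get that $W$ contains $1_{[0,h]}$, and the function $w_b=(-1)^b/\binom hb$ supported on $[0,h]$. For $a\leq h$ we have
$$\hat w_a=\sum_{b=0}^a\frac{\binom ab}{\binom hb}=\frac1{\binom ha}\sum_{b=0}^a\binom{h-b}{h-a}=\frac{h+1}{h+1-a}=\frac1{1-2a}.$$
So the function $(1-2a)1_{[0,h]}$ is in $W$. It agrees on $[0,h]$ with the transform of $1+2T$. Since the transform is a triangular involution, applying it and then multiplying by $1_{[0,h]}$ gives $1+2T\in W$.

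Let $C=\{c\in\F_p\mid1+cT\in W\}$; we argue as for the capture set in \cite{ma}. This set contains 2 and is stable under products, so it contains 1, which means that $1_{[0,1]}\in W$. Transforming $1+cT$ and multiplying by $1_{[0,1]}$ shows that $C$ is stable under $c\mapsto1-c$. Thus $-1\in C$, and $C$ is stable under $c\mapsto1+c$, so $C=\F_p$. From $1-T\in W$ we also get $T\in W$. So $W$ contains all polynomials of degree $\leq1$.

Their transforms are all the affine functions of $a$. By taking products of functions $(a-c)^{p-1}$, we see that $W$ contains the characteristic function of every subset of $[0,p-1]$.

Now let $2\leq j\leq p-1$, and assume that $W$ contains all polynomials in $T$ of degree $<j$. Their transforms are all the polynomial functions of $a$ of degree $<j$. By interpolating and multiplying by a characteristic function, we get:
$$\text{every }w\text{ having at most }j\text{ nonzero coefficients is in }W.$$

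It remains to treat $w$ of degree $j$ with $w_0,\ldots,w_j$ all nonzero. Let $w'$ be obtained from $w$ by replacing $w_j$ with $-w_{j-1}/j\neq0$. Then $w'(1-T)$ has degree $j$ and no term in $T^{j-1}$, so it is in $W$. Hence $w'\in W$.

Also $1+cT^j\in W$ for any $c$, because $j\geq2$. Its transform $1+(-1)^jc\binom aj$ equals 1 on $[0,j-1]$, and for a suitable $c$ it equals $w_j/w'_j$ at $j$. Its pointwise product with $w'$ is then $w$, which completes the induction.
\end{proof}

\begin{theorem}\label{t:paley}
The graph $\mathtt{Paley}(q)$ has no quantum symmetry, for any odd prime power $q$.
\end{theorem}

\begin{proof}
We have $N((1+t)^{p-1})=1-\delta_{-1}(t)$. By Proposition \ref{p:all} there is $\varphi\in\Lambda$ congruent to $\delta_{-1}$ modulo $p$, and we can assume $\varphi(0)=0$.

The integer-valued functions vanishing at 0 form, under $\star$, the commutative ring $\Z[\F_q^*]$. In this ring $\delta_{-1}$ has order 2, so for any $j$ we have
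$$\varphi^{\star p^j}\equiv\delta_{-1}^{\star p^j}=\delta_{-1}\pmod{p^{j+1}}.$$
The left term is in $\Lambda$. So the class of $\delta_{-1}$ in the free abelian group $\Z^{\F_q}/\Lambda$ is divisible by every power of $p$, and therefore $\delta_{-1}\in\Lambda$.

This means that Proposition \ref{p:triangle} applies to
$$\Omega=\{(x,x+t,x-t)\mid x\in\F_q,\ t\neq0\}.$$
Thus $u_{ax}$ commutes with $u_{by}$ whenever $a\neq b$ and $x\neq y$. In the remaining cases the two entries are in a common row or column, so they commute as well.
\end{proof}

By Carlitz' theorem (\cite{ca}), the quantum automorphism group is therefore the group of maps $x\mapsto sx^{p^i}+b$ with $s$ a nonzero square. We denote it by $\Gamma_q$.

\section{Classification table}

We specialize now to usual graphs of order 14 and 15. We write $X^c$ for the complement, $mX$ for $m$ disjoint copies, $X\square Y$ for the Cartesian product, and $X\circ Y$ for the lexicographic product having a copy of $X$ at each vertex of $Y$.

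There are 56 vertex-transitive graphs of order 14, and 48 of order 15 (\cite{mc}). For these orders, two circulant graphs are isomorphic exactly when their connection sets $S$ differ by a multiplier (\cite{ap}). Counting orbits, the numbers of circulant graphs are
$$(2^7+2\cdot2^3)/3=48,\qquad(2^7+2^5+2\cdot2^3)/4=44.$$

We apply Theorem \ref{t:structure} to them. A wedge product must have $L=U$. The basic sets are symmetric, because $x\mapsto-x$ is an automorphism, so the factors of prime order contribute $\Z_2$, $S_3$, $D_5$, $\Q_5$, $D_7$ or $\Q_7$. The small groups containing $-1$ are $\{\pm1\}$ and, for $n=15$, the group $\{\pm1,\pm4\}$. This gives 7 quantum groups for $n=14$ and 8 for $n=15$, distinguished by their classical groups. Listing the unions of basic sets in each case gives the circulant rows of the table. There remain 8 graphs of order 14, and 4 of order 15.

\begin{definition}
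The Heawood graph $H$ has vertex set $\Z_7\times\{0,1\}$, with $(x,0)\sim(y,1)$ when $y-x\in\{1,2,4\}$. Its bipartite complement is denoted $H'$. The graphs $H_+,H'_+$ are obtained from $H,H'$ by adding the edges $(x,i)\sim(x\pm1,i)$.
\end{definition}

\begin{proposition}
Up to complementation, the non-circulant vertex-transitive graphs of order 14 and 15 are $H,H',H_+,H'_+$ and the line graphs of $K_6$ and of the Petersen graph. None of them has quantum symmetry.
\end{proposition}

\begin{proof}
The translations and the map $(x,i)\mapsto(-x,1-i)$ generate a group $D_7$ acting transitively on the first four graphs. These have valences $3,4,5,6$, so with their complements they give 8 distinct graphs. The graphs $H,H'$ have the eigenvalue $\sqrt2$. The graphs $H_+,H'_+$ have the eigenvalues $2\cos(2\pi j/7)\pm\sqrt2$ with $j\neq0$, together with $5,-1$ and $6,-2$ respectively. Since $\sqrt2\notin\mathbb Q(e^{2\pi i/14})$, none of them is circulant.

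The two line graphs have valences $8,4$, so with their complements they give 4 distinct graphs. They are not circulant, since their groups $S_6,S_5$ have no element of order 15. So the list is complete.

Schmidt proved that $H,H'$ and the two line graphs have no quantum symmetry (\cite{s3}, Table 2). For $H_+$ and $H'_+$ the eigenvalue $-1$, respectively $-2$, is simple, with eigenvector $(x,i)\mapsto(-1)^i$. Its spectral projection commutes with $u$. By taking entrywise products, so does the matrix of the edges joining the two sides. Thus $A(H_+),A(H'_+)$ are quotients of $A(H),A(H')$, and are commutative.
\end{proof}

The group of $H_+$ and $H'_+$ is exactly $D_7$. Indeed, an automorphism preserving the sides is determined by its action on one 7-cycle, and this action cannot be a reflection, because $-\{1,2,4\}$ is not a translate of $\{1,2,4\}$.

The table below lists, up to complementation, all vertex-transitive graphs of order 14, of order 15 and of prime order $p$, followed by the Paley graphs. In the row for prime order, $E$ is the group of multipliers preserving the connection set.

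\begin{center}\begin{tabular}[t]{|l|l|l|l|}
\hline
Order & Graph & Classical group & Quantum group\\
\hline\hline
14&$K_{14}$&$S_{14}$&$\Q_{14}$\\ \hline
14&$2K_7$&$S_7\wr\Z_2$&$\Q_7\fw\Z_2$\\ \hline
14&$7K_2$&$\Z_2\wr S_7$&$\Z_2\fw\Q_7$\\ \hline
14&$2C_7$, $2(C_7^c)$&$D_7\wr\Z_2$&$D_7\fw\Z_2$\\ \hline
14&$K_2\circ C_7$, $K_2\circ(C_7^c)$&$\Z_2\wr D_7$&$\Z_2\fw D_7$\\ \hline
14&$K_2\square K_7$&$S_7\times\Z_2$&$\Q_7\times\Z_2$\\ \hline
14&the 16 other circulants&$D_{14}$&$D_{14}$\\ \hline
14&$H$, $H'$&$PGL_2(7)$&$PGL_2(7)$\\ \hline
14&$H_+$, $H'_+$&$D_7$&$D_7$\\
\hline\hline
15&$K_{15}$&$S_{15}$&$\Q_{15}$\\ \hline
15&$3K_5$&$S_5\wr S_3$&$\Q_5\fw S_3$\\ \hline
15&$5K_3$&$S_3\wr S_5$&$S_3\fw\Q_5$\\ \hline
15&$3C_5$&$D_5\wr S_3$&$D_5\fw S_3$\\ \hline
15&$K_3\circ C_5$&$S_3\wr D_5$&$S_3\fw D_5$\\ \hline
15&$K_3\square K_5$&$S_3\times S_5$&$S_3\times\Q_5$\\ \hline
15&the 4 other circulants with $4S=S$&$S_3\times D_5$&$S_3\times D_5$\\ \hline
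15&the 12 circulants with $4S\neq S$&$D_{15}$&$D_{15}$\\ \hline
15&line graph of $K_6$&$S_6$&$S_6$\\ \hline
15&line graph of the Petersen graph&$S_5$&$S_5$\\
\hline\hline
$p$&$K_p$&$S_p$&$\Q_p$\\ \hline
$p$&all the others&$\Z_p\rtimes E$&$\Z_p\rtimes E$\\
\hline\hline
$q$&$\mathtt{Paley}(q)$&$\Gamma_q$&$\Gamma_q$\\
\hline
\end{tabular}\end{center}

\medskip

\end{document}
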